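\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{subsection}

\def\ZZ{\mathbb{Z}}
\def\Zp{\mathbb{Z}_p}
\def\Cp{\mathbb{C}_p}
\def\Fp{\mathbb{F}_p}
\def\OO{\mathcal{O}}
\def\C{\mathcal{C}}
\def\CM{\mathcal{C}^{\mathrm{CM}}}
\def\W{\mathcal{W}}
\def\mm{\mathfrak{m}}
\def\nn{\mathfrak{n}}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{Embedded points and branch points of the eigencurve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the eigencurve, with the equations given by Coleman and Mazur, is not reduced for any odd prime $p$, and we determine its non-reduced locus. The points of slope less than $h$ contribute at least $(\frac{p-1}{48}-o(1))h^2$ to the length of the nilradical. This follows from a count of branch points, valid for every prime and tame level: near a large integral weight $k$, the weight map ramifies asymptotically at least once for each $p$-new eigenform of weight $k$. In tame level $1$, the number of ramification points of slope less than $k-1$ over a suitable exponentially small disc around $k$ lies between constant multiples of $k$ and $k\log k$.
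\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

In \cite{CM}, Coleman and Mazur assembled the finite slope overconvergent eigenforms of tame level $1$ into a rigid analytic curve. They define this curve by equations: it is cut out by infinitely many Fredholm determinants in the product of a Galois deformation space and a line. They also construct a second curve by gluing Hecke algebras, and show that the two curves have the same nilreduction. Buzzard \cite{Bu07} extended the second construction to all primes and tame levels, and Chenevier \cite{Ch} proved that it yields a reduced curve. These works leave open whether the original equations define a reduced curve.

In this paper we show that they never do. The obstruction is the failure of the weight map to be \'etale, so we are led to ask where, and how often, this map ramifies. The question has independent interest, since ramification limits the radii of Coleman families and is detected by the adjoint $p$-adic $L$-function \cite{Kim, Bel}. We will show that ramification points cluster around every large integral weight $k$, and that asymptotically they are at least as numerous as the $p$-new eigenforms of weight $k$. No condition is imposed on the prime, the tame level or the residual representations.

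The proof has three steps. In the first, we show that the part of the eigencurve of slope less than $k-1$ is finite over a disc of radius about $1/k$ around $k$. For this we solve the equation $(U_p-\lambda)x=y$, with $v(\lambda)=k-1$, between two carefully chosen lattices and with a denominator independent of $k$. In the second step we study the slope $(k-2)/2$. All $p$-new forms of weight $k$ have this slope, but we prove that its multiplicity is only $o(k)$ at a general weight at distance $p^{-o(k)}$ from $k$. Hence almost all the sheets through the $p$-new points must change slope over a very small disc. In the last step we convert this into ramification by the Riemann-Hurwitz formula, averaging over the radius to control the wild terms.

Let us describe the earlier work. Critical CM points are ramified (see \cite{Bel}), but there are boundedly many of them in each weight and none in tame level $1$. For $p=2$ and tame level $1$, Emerton \cite{Em} found that the two newforms of weight $14$ lie on a double cover of a small disc with two branch points; see \cite[\S5]{Be}. This is the first instance of the phenomenon studied here. Bergdall \cite{Be} bounded the radii of constant slope families in terms of $\mathcal{L}$-invariants and slopes. The ghost conjecture of Bergdall-Pollack \cite{BP} predicts all slopes near an integral weight. It was proved by Liu-Truong-Xiao-Zhao \cite{LTXZ} for $p\geq11$ and residual representations which are reducible and very generic at $p$ (see \cite{Wa} for non-generic cases), and An \cite{An} deduced precise information on the variation of the $p$-new slopes. Under their hypotheses, these results are finer than our second step. That step rests instead on the quadratic bound of Wan \cite{Wan}, and on the idea, used by Liu-Wan-Xiao \cite{LWX} near the boundary of weight space, that such a bound is nearly attained at classical weights.

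We now state the results precisely.

\subsection{The equations of Coleman and Mazur}\label{ss:CM}

Let $p$ be odd. Let $\W$ be the weight space, and let $\mathcal{H}'$ be the polynomial algebra over $\Zp[[\Zp^\times]]$ in the symbols $T_\ell$ for $\ell\neq p$. Let $R_p$ be the product of the universal deformation rings of the $p$-modular residual pseudo-representations of tame level $1$, and let $X_p$ be its rigid generic fiber. The determinant gives a map $\pi:X_p\to\W$. The traces of Frobenius elements give a map $\iota:\mathcal{H}'\to R_p$ with dense image. For $\alpha\in\mathcal{H}'$, put
\[
P_\alpha(\kappa,T)=\det(1-T\alpha U_p\mid M^\dagger_\kappa),
\]
where $M_\kappa^\dagger$ is the space of overconvergent forms of weight $\kappa$ and tame level $1$.

\begin{defn}[{\cite[\S6.1]{CM}}]
The curve $\CM$ is the closed subspace of $X_p\times\mathbb{A}^1$ defined by the functions $P_\alpha(\pi,T/\iota(\alpha))$, where $\alpha$ runs through the elements of $\mathcal{H}'$ such that $\iota(\alpha)$ is a unit.
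\end{defn}

The points $x$ of $\CM$ correspond to the finite slope systems of Hecke eigenvalues, with $T(x)=a_p(x)^{-1}$. If $x$ has weight $\kappa$, we write $m(x)$ for the dimension of its generalized eigenspace in $M^\dagger_\kappa$, and $\nn_x$ for the nilradical of the local ring of $\CM$ at $x$.

\begin{theorem}[Theorem \ref{thm:local}]
The curve $\CM$ is reduced at $x$ if and only if $m(x)=1$. In general, $\len\nn_x\geq m(x)(m(x)-1)/2$.
\end{theorem}

This is an analogue of the fact that the Chow equations of a projective variety can acquire embedded points at its singularities \cite{Ca,Ko}. Its proof is short. The real task is to produce points with $m(x)\geq2$.

\subsection{Branch points near an integral weight}

Now let $p$ be any prime, let $N\geq1$ be prime to $p$, and put $\Gamma=\Gamma_1(N)\cap\Gamma_0(p)$. We call an integer $k\geq2$ \emph{admissible} if $k$ is even or $N\geq3$. Let $\C$ be the reduced cuspidal eigencurve of tame level $N$, formed with $U_p$, the diamond operators and the $T_\ell$ for $\ell\nmid Np$. We write $D_k(\rho)\subset\W$ for the disc of weights $k+z$ with $v(z)\geq\rho$.

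\begin{defn}
Let $X$ be a union of irreducible components of $\C$, and let $\widetilde X$ be its normalization. We denote by $n_k(X)$ the number of points of $X$ attached to $p$-new eigenforms in $S_k(\Gamma)$. We put
\[
R_k(X,\rho)=\sum_y(e_y-1),
\]
where $y$ runs through the points of $\widetilde X$ over $D_k(\rho)$ of slope less than $k-1$, and $e_y$ is the ramification index of $\widetilde X\to\W$ at $y$.
\end{defn}

We say that $k$ is \emph{regular} if the Hecke polynomial at $p$ of every eigenform in $S_k(\Gamma_1(N))$ has distinct roots. This is conjectured to hold always, and it is known for $N=1$ \cite[Theorem 1]{Go}.

\begin{theorem}[Theorems \ref{thm:lower} and \ref{thm:upper}]\label{thm:intro-main}
There is a constant $C$, depending only on $p$ and $N$, with the following property. Let $k\geq C$ be admissible, and let $\rho$ be an integer with $\sqrt k\leq\rho\leq k$. Then for every $X$ as above,
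\[
R_k(X,\rho)\geq n_k(X)-C(\rho k^2)^{1/3}.
\]
If $k$ is regular, then also $R_k(X,\rho)\leq Ck^2(\log k)/\rho$.
\end{theorem}

The number $n_k(\C)$ has order of magnitude $k$. Thus $R_k(\C,\rho)\geq(1-o(1))n_k(\C)$ whenever $\rho=o(k)$. Moreover, for a sufficiently small $c>0$ and all large regular admissible $k$, we have
\[
k\ll R_k(\C,\lfloor ck\rfloor)\ll k\log k.
\]
We do not know how to remove the logarithm. Note also that the lower bound says nothing about a component which contains very few $p$-new points.

\subsection{Application to the nilradical}

Combining the two theorems, we obtain the following.

\begin{theorem}[Theorem \ref{thm:nilradical}]
For every odd prime $p$, the curve $\CM$ has infinitely many embedded points. More precisely,
\[
\sum_{v(a_p(x))<h}\len\nn_x\geq\frac{p-1}{48}h^2-O(h^{11/6}).
\]
\end{theorem}

\section*{Notation and conventions}

All rigid spaces are taken over $\Cp$. We write $\OO$ for the ring of integers of $\Cp$, and normalize the valuation by $v(p)=1$. The symbol $\log_p$ denotes the real logarithm to base $p$, and $\operatorname{Log}$ denotes the $p$-adic logarithm, which kills roots of unity. Implied constants depend only on $p$ and $N$.

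Put $(q,\nu)=(p,p-1)$ if $p$ is odd, and $(q,\nu)=(4,2)$ if $p=2$. For $k\in\ZZ$ and $z\in\OO$, the weight $k+z$ is the character $u\mapsto u^k\exp(z\operatorname{Log}u)$ of $\Zp^\times$. If $z\in\nu\ZZ$, this is the integral weight $k+z$. Since $\nu$ is even, adding a nonnegative multiple of $\nu$ preserves admissibility. We set
\[
\rho_k=\lceil\log_pk\rceil+2.
\]

Let $G=\mathrm{PSL}_2(\ZZ)$, let $\overline\Gamma$ be the image of $\Gamma$ in $G$, and put $\mu=[G:\overline\Gamma]$ and $t=\mu/12$. For admissible $k$ we have
\[
\dim S_k(\Gamma)=tk+O(1),\qquad \dim S_k(\Gamma_1(N))=\frac{tk}{p+1}+O(1).
\]
The $p$-new forms in $S_k(\Gamma)$ have slope $(k-2)/2$. The slopes of the $p$-old forms come in pairs with sum $k-1$.

\section{Preliminaries}

\subsection{The Fredholm series}

Let $S_\kappa^\dagger$ be the space of overconvergent cusp forms of weight $\kappa$ and tame level $N$, and write
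\[
P(\kappa,T)=\det(1-TU_p\mid S_\kappa^\dagger)=\sum_{n\geq0}c_n(\kappa)T^n.
\]
We use the following standard facts \cite{Co96,Co97,CM,Bu07}.
\begin{enumerate}
\item[(1)] The series $P$ is analytic on $\W\times\mathbb{A}^1$, and $|c_n|\leq1$. Hence on each component of $\W$, the function $c_n$ is a power series in $\kappa(1+q)-1$ with integral coefficients.
\item[(2)] The curve $\C$ is flat over $\W$, and it is finite over the zero locus $Z$ of $P$. Its points of weight $\kappa$ are the finite slope systems of eigenvalues in $S_\kappa^\dagger$. The Hecke operators are functions on $\C$ bounded by $1$.
\item[(3)] For an integer $k\geq2$, the parts of $S_k^\dagger$ and $S_k(\Gamma)$ of slope less than $k-1$ coincide.
\end{enumerate}

\begin{defn}
Let $s_1,s_2,\dots$ be the slopes of $U_p$ on $S_\kappa^\dagger$, listed with multiplicity. For $S\in\mathbb{R}$, put
\[
\Phi(\kappa;S)=\sum_i\max(S-s_i,0)=\max_n\{nS-v(c_n(\kappa))\}.
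\]
For $\rho\geq0$, let $v_{k,\rho}$ be the Gauss valuation of $D_k(\rho)$, and put
\[
\Phi(k,\rho;S)=\max_n\{nS-v_{k,\rho}(c_n)\}=\sup_{\kappa\in D_k(\rho)}\Phi(\kappa;S).
\]
\end{defn}

The function $v_{k,\rho}(c_n)$ is concave and nondecreasing in $\rho$. Therefore $\Phi(k,\rho;S)$ is convex and nonincreasing in $\rho$.

\subsection{Modular symbols}

Let $\Delta_0$ be the group of divisors of degree $0$ on $\mathbb{P}^1(\mathbb{Q})$. For a right $\overline\Gamma$-module $M$, put
\[
H(M)=M\otimes_{\ZZ[\overline\Gamma]}\Delta_0.
\]
This functor is right exact. Let $\sigma,\tau$ be the standard generators of $G$, of orders $2$ and $3$, and put $N_\sigma=1+\sigma$ and $N_\tau=1+\tau+\tau^2$. Manin's presentation of $\Delta_0$ \cite{Ma} gives
\begin{equation}\label{eq:manin}
H(M)=I/(IN_\sigma+IN_\tau),\qquad I=M\otimes_{\ZZ[\overline\Gamma]}\ZZ[G]\cong M^{\mu}.
\end{equation}

Let $k$ be admissible and let $v(z)\geq2$. The integral matrices $g=\mat abcd$ with $\det g\neq0$, $p\mid c$ and $p\nmid d$ act on $\Lambda_0=\OO\langle x\rangle$ by
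\begin{equation}\label{eq:action}
(f|g)(x)=(cx+d)^{k-2}\exp\big(z\operatorname{Log}(cx+d)\big)\,f\Big(\frac{ax+b}{cx+d}\Big).
\end{equation}
We call this the action of weight $k+z$. Its restriction to $\Gamma$ factors through $\overline\Gamma$. Put $g_b=\mat pb01$. Since $\Gamma g_0\Gamma$ is the disjoint union of the cosets $g_b\Gamma$ for $0\leq b<p$, the formula
\[
U(f\otimes D)=\sum_{b=0}^{p-1}f(px+b)\otimes g_b^{-1}D
\]
defines an endomorphism of $H(\Lambda_0)$. The $\OO$-linear forms on $H(\Lambda_0)$ are the integral overconvergent modular symbols, and the transpose of $U$ is $U_p$.

When $z=0$, the formula (\ref{eq:action}) defines an action of all integral matrices of nonzero determinant on the polynomials of degree at most $k-2$. By the Eichler-Shimura isomorphism, the modular symbols for these polynomials contain two copies of $S_k(\Gamma)$. By Stevens' control theorem \cite{PS,Bel}, every such $U_p$-eigensymbol of slope less than $k-1$ lifts to an overconvergent eigensymbol with the same eigenvalue.

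The next lemma is part of the known comparison between the eigencurves of modular forms and of modular symbols (see \cite{Bel}). We include the argument for the form we need.

\begin{lemma}\label{lem:symbol}
Let $\kappa\in D_k(2)$ and $\lambda\in\Cp^\times$ satisfy $P(\kappa,\lambda^{-1})=0$. Then for the action of weight $\kappa$, there is a nonzero $\OO$-linear map $\phi:H(\Lambda_0)\to\OO$ with $\phi\circ U=\lambda\phi$.
\end{lemma}

\begin{proof}
Let $B$ be the affinoid algebra of $D_k(2)\times\{|T|\leq p^r\}$ for some $r\geq0$. By (\ref{eq:manin}), $H(B\langle x\rangle)$ is the cokernel of a continuous map $B\langle x\rangle^{2\mu}\to B\langle x\rangle^{\mu}$, and $U$ lifts to a compact operator on $B\langle x\rangle^\mu$. Hence the cokernel of $1-TU$ on $H(B\langle x\rangle)$ is a finite $B$-module. Its fiber at $(\kappa,T)$ is the cokernel of $1-TU$ on $H(\Cp\langle x\rangle)$ in weight $\kappa$. Thus the set $Z'$ where this last cokernel is nonzero is Zariski closed in $D_k(2)\times\mathbb{A}^1$.

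A continuous map of Banach spaces with finite dimensional cokernel has closed image. So $(\kappa,\lambda^{-1})$ belongs to $Z'$ if and only if a map $\phi$ as in the statement exists. By the control theorem, $Z'$ contains the points attached to classical cusp forms of weight $k'\in D_k(2)$ and slope less than $k'-1$.

These points are Zariski dense in the part of $Z$ over $D_k(2)$. Indeed, each irreducible component of it is a Fredholm hypersurface, whose image omits only finitely many weights \cite[\S1.3]{CM}. It therefore has a point of integral weight, and classical points of small slope accumulate there by (3). The lemma follows.
\end{proof}

\section{Finiteness near an integral weight}

Throughout this section $k\geq4$ is admissible.

\subsection{Key lemma}

Consider the subring
\[
\Lambda_1=\OO[[px]]+p^{k-1}\Lambda_0=\Big\{\sum a_ix^i\in\Lambda_0:\ v(a_i)\geq\min(i,k-1)\text{ for all }i\Big\}.
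\]

\begin{lemma}\label{lem:congruence}
If $v(z)\geq\rho_k$, then the action of $\Gamma$ of weight $k+z$ preserves $\Lambda_1$. The induced actions on $\Lambda_0/p^2\Lambda_0$ and $\Lambda_1/p^2\Lambda_1$ do not depend on $z$.
\end{lemma}

\begin{proof}
Put $y=px$. For $\mat abcd\in\Gamma$ we have $cx+d=(c/p)y+d$, and the substitution in (\ref{eq:action}) is
\begin{equation}\label{eq:y}
y\mapsto\frac{ay+pb}{(c/p)y+d}.
\end{equation}
Hence $\Lambda_1$ is stable when $z=0$. The coefficient of $x^i$ in $\operatorname{Log}(cx+d)$ is integral for $i=0$. For $i\geq1$ its valuation is at least
\[
i-\log_pi\geq\min(i,k-1)-\log_pk.
\]
So $z\operatorname{Log}(cx+d)\in p^2\Lambda_1$, and its exponential lies in $1+p^2\Lambda_1$. Both assertions follow.
\end{proof}

The matrices $g_b$ carry $\Lambda_0$ into $\Lambda_1$, and so does multiplication by $p^{k-1}$. Thus if $v(\lambda)=k-1$, we may regard $U-\lambda$ as a map from $H(\Lambda_0)$ to $H(\Lambda_1)$.

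\begin{lemma}\label{lem:key}
There is a finite set $F\subset\overline{\mathbb{F}}_p$, depending on $k$, with the following property. Let $v(z)\geq\rho_k$, and let $\lambda=p^{k-1}u$, where $u\in\OO^\times$ has residue $\bar u\notin F$. Then in weight $k+z$,
\[
pH(\Lambda_1)\subset(U-\lambda)H(\Lambda_0)+p^2H(\Lambda_1).
\]
\end{lemma}

\begin{proof}
The statement only involves the map $U-\lambda:H(\Lambda_0/p^2\Lambda_0)\to H(\Lambda_1/p^2\Lambda_1)$. By Lemma \ref{lem:congruence}, we may therefore suppose $z=0$. Let $L_i\subset\Lambda_i$ be the submodule of polynomials of degree at most $k-2$, and put $Q=\Lambda_0/L_0$. Division by $p^{k-1}$ identifies $\Lambda_1/L_1$ with $Q$. So we have exact sequences
\[
H(L_i)\to H(\Lambda_i)\to H(Q)\to0\qquad(i=0,1).
\]

We first treat the quotient. The map induced by $U-\lambda$ on $H(Q)$ is $U'-u$, where $U'$ is formed with the maps $f\mapsto p^{1-k}f(px+b)$. These send $Q$ into the $\Gamma$-stable submodule $\OO x^{k-1}+pQ$. Hence by (\ref{eq:manin}), the operator $U'$ on $H(Q/pQ)$ is the scalar extension of an operator of finite rank on an $\Fp$-vector space. In particular it is killed by a nonzero polynomial over $\Fp$. If $\bar u$ is not a root of this polynomial, then $U'-u$ is surjective on $H(Q)$ modulo $p$, and hence modulo $p^2$.

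It remains to show that $(U-\lambda)H(L_0)$ contains $pH(L_1)$ when $\bar u$ avoids a finite set. Choose $\gamma_0\in\Gamma_1(N)$ congruent to $\mat0{-1}10$ modulo $p$, and put
\[
\gamma_b=\mat1b01\gamma_0,\qquad w=\gamma_0^{-1}g_0.
\]
Then $g_b=\gamma_bw$, and $\gamma_0,\dots,\gamma_{p-1}$ represent the nontrivial cosets in $\Gamma_1(N)/\Gamma$. The groups $g_0\Gamma g_0^{-1}$ and $\gamma_0\Gamma\gamma_0^{-1}$ both consist of the matrices in $\Gamma_1(N)$ whose upper right entry is divisible by $p$. So $w$ normalizes $\Gamma$. Since $L_0|w=L_1$, we get an isomorphism
\[
W:H(L_0)\to H(L_1),\qquad f\otimes D\mapsto f|w\otimes w^{-1}D.
\]
We have $U=WV$, where $V$ is the endomorphism $f\otimes D\mapsto\sum_bf|\gamma_b\otimes\gamma_b^{-1}D$ of $H(L_0)$.

The operator $V+1$ is the projection to the coinvariants under $\Gamma_1(N)$, followed by the transfer. Hence $(V+1)^2=(p+1)(V+1)$, that is,
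\[
V(V+1-p)=p.
\]
Multiplication by $p^{k-2}$ maps $L_0$ into $L_1$. Let $J$ be the endomorphism $W^{-1}\circ p^{k-2}$ of $H(L_0)$. Then $U-\lambda=W(V-puJ)$, and therefore
\[
(U-\lambda)(V+1-p)=pW\big(1-uJ(V+1-p)\big).
\]
The $\OO$-module $H(L_0)$ is finitely generated. By Nakayama's lemma, $1-uJ(V+1-p)$ is surjective unless $\bar u^{-1}$ is an eigenvalue of $J(V+1-p)$ on $H(L_0)\otimes_\OO\overline{\mathbb{F}}_p$. This excludes finitely many values of $\bar u$, and completes the proof.
\end{proof}

\subsection{The part of slope less than $k-1$}

\begin{prop}\label{prop:finite}
The part of $\C$ over $D_k(\rho_k)$ of slope less than $k-1$ is an affinoid, and it is finite over $D_k(\rho_k)$.
\end{prop}

\begin{proof}
Let $\kappa\in D_k(\rho_k)$, and let $\lambda$ be as in Lemma \ref{lem:key}. We claim that $P(\kappa,\lambda^{-1})\neq0$. If not, take $\phi$ as in Lemma \ref{lem:symbol}, and let $\mathfrak{a}\subset\OO$ be the image of the composite $H(\Lambda_1)\to H(\Lambda_0)\to\OO$. Lemma \ref{lem:key} gives $p\mathfrak{a}\subset p^2\mathfrak{a}$, so $\mathfrak{a}=0$. As $p^{k-1}\Lambda_0\subset\Lambda_1$, we get $\phi=0$, a contradiction.

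Now consider the series
\[
P(k+p^{\rho_k}\xi,\,p^{1-k}\eta)\in\Cp\langle\xi,\eta\rangle.
\]
Scale it to have Gauss norm $1$, and let $\overline P\in\overline{\mathbb{F}}_p[\xi,\eta]$ be its reduction. By the claim, substituting for $\eta$ a unit outside finitely many residue classes gives an invertible element of $\Cp\langle\xi\rangle$. Thus $\overline P(\xi,\bar\eta)$ is constant in $\xi$ for infinitely many $\bar\eta$. It follows that $\overline P\in\overline{\mathbb{F}}_p[\eta]$.

By Weierstrass preparation, the series is a unit times a monic polynomial in $\eta$ over $\OO\langle\xi\rangle$. The reduction of this polynomial has the form $\eta^mh(\eta)$ with $h(0)\neq0$, and Hensel's lemma lifts this factorization. The first factor defines the part of $Z$ over $D_k(\rho_k)$ of slope less than $k-1$. Since $\C$ is finite over $Z$, the proposition follows.
\end{proof}

\section{Slopes near an integral weight}

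\subsection{The quadratic bound}

For $p\geq5$, the following proposition is essentially Wan's lower bound for the Newton polygon \cite{Wan}. We need the exact leading constant for all $p$ and $N$. We obtain it by estimating elementary divisors on group cohomology, in the manner of Buzzard \cite{Bu01}.

\begin{prop}\label{prop:wan}
For all admissible $k$ and all $S\geq0$, we have $\Phi(k;S)\leq\frac t2S^2+O(S+1)$.
\end{prop}

\begin{proof}
We may suppose that $S=j$ is a positive integer. By continuity of the $c_n$, we may also suppose $k\geq j+2$. Let $L$ be the module of polynomials over $\Zp$ of degree at most $k-2$, and let $\Omega$ be the quotient of $H(L)$ by its torsion.

If $p^{e_1},p^{e_2},\dots$ are the elementary divisors of $U$ on $\Omega$, then $U(\Omega/p^j\Omega)$ has length $\sum_i\max(j-e_i,0)$. The Newton polygon of $U$ lies above its Hodge polygon, and every slope less than $j$ of $S_k^\dagger$ occurs in $\Omega[1/p]$ with at least twice its multiplicity. Therefore
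\[
2\Phi(k;j)\leq\len U(\Omega/p^j\Omega).
\]
Put $y=px$, $R=\Zp[[y]]$ and $\mm=(p,y)$. The polynomials in $y$ span a $\Gamma$-submodule $M\cong R/\mm^j$ of $L/p^jL$, and the image of $U$ on $H(L/p^jL)$ lies in the image of $H(M)$. So it suffices to prove
\begin{equation}\label{eq:length}
\len H(M)\leq tj^2+O(j).
\end{equation}

Let $I$ be as in (\ref{eq:manin}), so that $\len I=\mu j(j+1)/2$. The group $\overline\Gamma$ acts faithfully on the ring $R$ by (\ref{eq:y}), and it acts semilinearly on $M$. Let $R'\cong R^\mu$ be the induced ring, with its action of $G$. It does not depend on $k$ or $j$. The module $I$ is free of rank $1$ over $(R/\mm^j)^\mu$, and $G$ acts semilinearly on it.

Let $g\in\{\sigma,\tau\}$, and let $o$ be its order. Each nontrivial power of $g$ either moves a given factor of $R'$ or acts nontrivially on it. So the total ring of fractions of $R'$ is a Galois algebra of degree $o$ over its $g$-invariants. Take a basis and the dual basis for the trace form, and clear denominators. We obtain $a_1,\dots,a_o,b_1,\dots,b_o\in R'$ and a nonzero divisor $\theta\in R'$ such that
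\[
\sum_ia_ib_i=\theta,\qquad\sum_ia_i\cdot(b_i|g^m)=0\quad(0<m<o).
\]
It follows that $\theta f=\sum_ia_i\cdot((b_if)N_g)$ for all $f\in I$. Hence $\len\theta I\leq o\len(IN_g)$. Since $R'/\theta R'$ has dimension at most $1$, we have $\len(I/\theta I)=O(j)$. We conclude that
\[
\len(IN_g)\geq\frac1o\len I-O(j).
\]

Next, $IN_\sigma\cap IN_\tau$ is contained in $I^G\cong M^{\overline\Gamma}$. The latter lies in the kernel of $\partial:f(y)\mapsto f(y+p)-f(y)$ on $M$, which has the same length as the cokernel. As a map from polynomials of degree at most $j$ to polynomials of degree less than $j$, the operator $\partial$ has a cokernel of length $\sum_{i=1}^jv(pi)\leq2j$. These last polynomials surject onto $M$, so $\len(IN_\sigma\cap IN_\tau)\leq2j$. Now (\ref{eq:manin}) gives
\[
\len H(M)\leq\Big(1-\frac12-\frac13\Big)\len I+O(j),
\]
which is (\ref{eq:length}).
\end{proof}

\begin{cor}\label{cor:disc}
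For all admissible $k$, all integers $j\geq2$ and all $S\geq0$,
\[
\Phi(k,j;S)\leq\frac t2S^2+O(p^{-j}S^2+S+1).
\]
\end{cor}

\begin{proof}
Fix $n$, and let $\lambda_n$ be the infimum of $v(c_n(k+\nu y))$ over the integers $y\geq0$. Consider the Mahler expansion
\[
c_n(k+\nu y)=\sum_{i\geq0}b_i\binom yi.
\]
We have $v(b_i)\geq\lambda_n$. The left side is a uniform limit of integral linear combinations of the functions $(1+q)^{m\nu y}$, so $b_i$ is also divisible by $q^i$. Thus both sides are analytic on the closed unit disc, and the expansion holds for all $y\in\OO$.

Put $\epsilon=p^{1-j}\leq1/2$, and suppose $v(\nu y)\geq j$. Then $v(y)\geq j-1$. From the identity $\binom yi=\frac yi\prod_{0<l<i}(\frac yl-1)$ we get
\[
v\Big(\binom yi\Big)\geq-\sum_{l=1}^i\max(v(l)-j+1,0)\geq-\epsilon i.
\]
Since $v(b_i)\geq\max(\lambda_n,i)\geq(1-\epsilon)\lambda_n+\epsilon i$, it follows that $v_{k,j}(c_n)\geq(1-\epsilon)\lambda_n$. Hence
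\[
nS-v_{k,j}(c_n)\leq(1-\epsilon)\Big(\frac{nS}{1-\epsilon}-\lambda_n\Big)\leq\frac{tS^2}{2(1-\epsilon)}+O(S+1)
\]
by Proposition \ref{prop:wan}. We conclude by taking the maximum over $n$.
\end{proof}

\subsection{The multiplicity of the new slope}

\begin{prop}\label{prop:multiplicity}
Let $k$ be admissible and sufficiently large, and let $\rho$ be an integer with $\sqrt k\leq\rho\leq2k$. Then for all $\kappa\in D_k(\rho)$ outside finitely many residue discs, the slope $(k-2)/2$ has multiplicity $O((\rho k^2)^{1/3})$ in $S_\kappa^\dagger$.
\end{prop}

\begin{proof}
Put $s=(k-2)/2$ and $\ell=(\rho k^2)^{1/3}\leq2k$. Let $j$ be the integer with $p^j\leq\ell<p^{j+1}$. For large $k$ we have $3\leq j\leq\rho$. Choose an integer $m\equiv k\pmod{\nu p^j}$ with
\[
s\leq m-1<s+\nu\ell,
\]
and put $S=m-1=O(k)$. Then $m$ is admissible and lies in $D_k(j)$.

The slopes of $S_m(\Gamma)$ are at most $S$, and their average is at most $S/2$. Therefore
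\[
\Phi(k,j;S)\geq\Phi(m;S)\geq\frac S2\dim S_m(\Gamma)\geq\frac t2S^2-O(k).
\]
On the other hand, Corollary \ref{cor:disc} gives
\begin{equation}\label{eq:above}
\Phi(k,j-1;S')\leq\frac t2S'^2+O(k^2/\ell)
\end{equation}
for all real $S'$ with $|S'-S|\leq(\nu+1)\ell$; for negative $S'$ the left side is $0$. In particular,
\[
\Phi(k,j-1;S)-\Phi(k,j;S)=O(k^2/\ell).
\]
By convexity in the radius, and since $\rho k^2/\ell=\ell^2$, we deduce
\begin{equation}\label{eq:below}
\Phi(k,\rho;S)\geq\Phi(k,j;S)-O(\rho k^2/\ell)\geq\frac t2S^2-O(\ell^2).
\end{equation}

Put $\ell'=(\nu+1)\ell$. On $D_k(\rho)$, only finitely many $c_n$ contribute to $\Phi(\kappa;S')$ for $S'\leq S+\ell'$. So for $\kappa$ outside finitely many residue discs, we have $\Phi(\kappa;S')=\Phi(k,\rho;S')$ for all such $S'$. Let $s_i$ be the slopes at such a $\kappa$. By (\ref{eq:above}) and (\ref{eq:below}),
\[
\sum_i\max(\ell'-|s_i-S|,0)=\Phi(\kappa;S+\ell')+\Phi(\kappa;S-\ell')-2\Phi(\kappa;S)=O(\ell^2).
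\]
Each $s_i$ equal to $s$ contributes at least $\ell$ to the left side. Hence there are $O(\ell)$ of them.
\end{proof}

\section{Counting branch points}

\subsection{Finite covers of a disc}

A $p$-adic disc has many connected finite \'etale covers, so a change of slope does not by itself force ramification. The next lemma shows that the resulting loss is small for a suitable radius.

\begin{lemma}\label{lem:RH}
Let $Y$ be a smooth affinoid curve, and let $z:Y\to\{v(z)\geq\rho\}$ be a finite map of degree $d\geq1$, where $\rho$ is a positive integer. Then there is a rational number $r\in(\rho,2\rho)$ such that
\[
\sum_{v(z(y))>r}(e_y-1)\geq d-\beta-\frac{d\log_pd}{\rho}.
\]
Here $\beta$ is the number of connected components of $\{y\in Y:v(z(y))>r\}$ on which every element of $\OO(Y)^\times$ has constant absolute value.
\end{lemma}

\begin{proof}
By semistable reduction for finite morphisms (see \cite{ABBR} or \cite[\S3]{CTT}), we may remove finitely many points from $(\rho,2\rho)$ so that the following holds for each remaining interval $J$: the part of $Y$ where $v(z)\in J$ is a disjoint union of open annuli, and $z$ is \'etale on it.

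Let $A$ be one of these annuli, and let $n_A$ be its degree over the $z$-line. Choose a coordinate $u$ on $A$ such that $z=cu^{n_A}(1+h)$ with $|h|<1$. Then
\[
\frac{dz}{z}=g_A\frac{du}{u},\qquad g_A=n_A+u\frac{d}{du}\operatorname{Log}(1+h).
\]
The function $g_A$ is invertible and bounded by $1$, and the constant term of its Laurent expansion is $n_A$. Hence $v(g_A)=m_Av(u)+\text{const}$ for some $m_A\in\ZZ$, and $0\leq v(g_A)\leq v(n_A)$. For $r\in J$, put
\[
\delta(r)=\sum_An_A\,v(g_A)\big|_{v(z)=r}.
\]
Then $0\leq\delta(r)\leq d\log_pd$, and $\delta$ has slope $\sum_Am_A$ on $J$.

The quantity $|g_A|$ is the different function of Cohen-Temkin-Trushin, which is continuous along intervals in the Berkovich space of $Y$ \cite[\S4.1]{CTT}. Thus $\delta(r)$ is the sum of the valuations of the different over the preimages of the Gauss point $v(z)=r$, counted with multiplicity, and $\delta$ extends continuously to $[\rho,2\rho]$. It follows that for some $J$,
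\begin{equation}\label{eq:wild}
\sum_Am_A\geq-\frac{d\log_pd}{\rho}.
\end{equation}
Fix a rational number $r$ in such an interval.

Let $V$ be a connected component of $\{v(z)>r\}$. It is a wide open curve whose $b_V\geq1$ ends lie in the annuli $A$. Gluing a disc to each end gives a smooth projective curve, of genus $g_V$ say. On the end in $A$, the form $dz$ is $du/u$ times a unit with dominant exponent $n_A+m_A$. The Riemann-Hurwitz formula for wide open curves \cite[\S6]{CTT} therefore reads
\[
\sum_{y\in V}(e_y-1)=2g_V-2+b_V+\sum_{A\text{ meeting }V}(n_A+m_A).
\]
Summing over $V$ and using (\ref{eq:wild}), we obtain
\[
\sum_{v(z(y))>r}(e_y-1)\geq d-\#\{V:b_V=1\}-\frac{d\log_pd}{\rho}.
\]

Finally, suppose $b_V=1$, and let $f\in\OO(Y)^\times$. The dominant exponent of $f$ on the end of $V$ is the number of zeros of $f$ in $V$, which is $0$. So $|f|$ is constant on the end. By the maximum principle applied to $f$ and $f^{-1}$, it is constant on $V$. Hence $\#\{V:b_V=1\}\leq\beta$.
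\end{proof}

\subsection{The lower bound}

For the rest of this section, let $k$ be admissible and sufficiently large, and let $\rho$ be an integer with $\sqrt k\leq\rho\leq k$. In particular, $\rho\geq2\rho_k$. Let $X$ be a union of irreducible components of $\C$, and let $Y$ be the part of $\widetilde X$ over $D_k(\rho_k)$ of slope less than $k-1$. We may suppose that $Y$ is nonempty, as otherwise $n_k(X)=R_k(X,\rho)=0$.

By Proposition \ref{prop:finite}, $Y$ is a smooth affinoid curve, finite over $D_k(\rho_k)$ of some degree $d$. Over all but finitely many weights, its fiber consists of $d$ distinct systems of eigenvalues. Each of them contributes at least $k$ to $\Phi(\kappa;2k)$. Hence $d=O(k)$ by Corollary \ref{cor:disc}.

\begin{theorem}\label{thm:lower}
We have $R_k(X,\rho)\geq n_k(X)-O((\rho k^2)^{1/3})$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:RH} to the part of $Y$ over $D_k(\rho)$. Since $a_p$ is invertible, the slope is constant on each of the $\beta$ components appearing there. Write $\beta=\beta_1+\beta_2$, where $\beta_2$ counts those on which the slope is $(k-2)/2$. Every component surjects onto the disc $v(z)>r$.

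The fiber of $Y$ over $k$ contains at least $n_k(X)$ points of slope $(k-2)/2$. It also contains at least $\beta_1$ points of other slopes. Thus
\[
d-\beta_1\geq n_k(X).
\]
Next, choose $\kappa\in D_k(2\rho)$ as in Proposition \ref{prop:multiplicity}, and such that $Y\to\C$ is injective over $\kappa$. The $\beta_2$ components give $\beta_2$ distinct systems of eigenvalues of slope $(k-2)/2$ in $S_\kappa^\dagger$. Hence $\beta_2=O((\rho k^2)^{1/3})$.

Finally, $d(\log_pd)/\rho=O(\sqrt k\log k)$, which is absorbed in the same error term. The theorem follows.
\end{proof}

\begin{cor}\label{cor:quadratic}
We have
\[
\sum_{y\in\widetilde\C,\ v(a_p(y))<h}(e_y-1)\geq\sum_{k\leq h}n_k(\C)-O(h^{11/6}).
\]
If $N=1$, the right side is $\frac{p-1}{48}h^2-O(h^{11/6})$.
\end{cor}

\begin{proof}
For large $h$, the discs $D_k(\lceil\sqrt k\rceil)$ with $\sqrt h\leq k\leq h$ are pairwise disjoint, because $h^{1/4}>\log_ph$. Apply Theorem \ref{thm:lower} to each admissible $k$ in this range. Each error is $O(h^{5/6})$, and the weights below $\sqrt h$ contribute $O(h)$ to $\sum n_k(\C)$. If $N=1$, then $n_k(\C)=\frac{p-1}{12}k+O(1)$ for even $k$, and $n_k(\C)=0$ for odd $k$.
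\end{proof}

\subsection{The upper bound}

\begin{theorem}\label{thm:upper}
If $k$ is regular, then $R_k(X,\rho)=O(k^2(\log k)/\rho)$.
\end{theorem}

\begin{proof}
The weight map is \'etale at every classical point of weight $k$ and slope less than $k-1$ which is $p$-new, or whose Hecke polynomial at $p$ has distinct roots \cite[\S2]{Be}. So the fiber of $Y$ over $k$ is reduced, and it consists of $d$ distinct classical points $x_1,\dots,x_d$. Extend these to the list $x_1,\dots,x_{d'}$ of all systems of eigenvalues in $S_k(\Gamma)$. Then $d'=O(k)$.

For each $j$, the numbers $a_m(x_j)$ with $(m,N)=1$, extended by zero to the other $m$, are the Fourier coefficients of a cusp form of weight $k$ and level $N^3p$. These $d'$ forms are eigenforms with distinct systems of eigenvalues, so they are linearly independent. By the valence formula, the matrix $(a_m(x_j))$ already has rank $d'$ when $m$ is restricted to a range $m=O(k)$.

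Let $\Delta$ be a nonzero $d'\times d'$ minor of this matrix. Its entries are algebraic integers, and $\mathrm{Gal}(\overline{\mathbb{Q}}/\mathbb{Q})$ permutes its columns. So $\Delta^2$ is a nonzero rational integer. Since the complex absolute values of $a_m(x_j)$ are at most $m^k$, we get $v(\Delta)=O(k^2\log k)$. Expanding $\Delta$ along the first $d$ columns, we find $m_1,\dots,m_d$ with
\[
v\big(\det(a_{m_i}(x_j))_{1\leq i,j\leq d}\big)=O(k^2\log k).
\]

Regard the $a_{m_i}$ as functions on $Y$, and put
\[
f(z)=\det\big(\Tr_{Y/D_k(\rho_k)}(a_{m_i}a_{m_j})\big)_{1\leq i,j\leq d}.
\]
This function is bounded by $1$ on $D_k(\rho_k)$, and $f(0)=\det(a_{m_i}(x_j))^2$. It is divisible by the discriminant of $Y$ over $D_k(\rho_k)$, so it has at least $R_k(X,\rho)$ zeros in $D_k(\rho)$. The Newton polygon of $f$ now gives
\[
(\rho-\rho_k)R_k(X,\rho)\leq v(f(0))=O(k^2\log k).
\]
As $\rho\geq2\rho_k$, this proves the theorem.
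\end{proof}

\section{The nilradical of the eigencurve}

In this section $p$ is odd and $N=1$, and we use the notation of \S\ref{ss:CM}. By \cite[Chapter 7]{CM}, the nilreduction of $\CM$ is that of the curve obtained by gluing Hecke algebras. It is flat over $\W$, and $\C$ is a union of its irreducible components.

\subsection{The local structure}

\begin{lemma}\label{lem:fiber}
Let $x\in\CM$ have weight $\kappa$. Then the fiber of $X_p\times\mathbb{A}^1$ over $\kappa$ has dimension at least $2$ at $x$.
\end{lemma}

\begin{proof}
We must show that the image of $x$ is not isolated in $\pi^{-1}(\kappa)$. Parametrize a branch of the eigencurve through $x$ by a small disc. Along this branch the weight is $u\mapsto\kappa(u)\exp(z\operatorname{Log}u)$, where $z$ is a nonconstant function vanishing at the center. Let $\chi$ be the cyclotomic character. Twisting the family of pseudo-representations by $\exp(\pm\frac z2\operatorname{Log}\chi)$, with the appropriate sign, makes its determinant constant. This defines a map from the disc to $\pi^{-1}(\kappa)$ through the image of $x$.

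The Sen polynomial has the root $0$ at all classical points, and hence along the whole eigencurve. So the twisted family has the nonconstant Sen weight $\pm z/2$. The map is therefore nonconstant.
\end{proof}

\begin{theorem}\label{thm:local}
Let $x\in\CM$, and put $m=m(x)$.
\begin{enumerate}
\item[(1)] If $m=1$, then $\CM\to\W$ is \'etale at $x$. In particular, $\nn_x=0$.
\item[(2)] We have $\len\nn_x\geq m(m-1)/2$.
\item[(3)] We have $\len\nn_x\geq\sum_y(e_y-1)$, where $y$ runs through the points of $\widetilde\C$ above $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\kappa$ be the weight of $x$, and let $\varpi$ be a local parameter of $\W$ at $\kappa$. Let $A$ be the local ring of $\CM$ at $x$. Let $(B,\mm)$ be the local ring at $x$ of the fiber of $X_p\times\mathbb{A}^1$ over $\kappa$. Then $A/\varpi A$ is the quotient of $B$ by the elements
\[
F_\alpha=P_\alpha(\kappa,T/\iota(\alpha)).
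\]
If $\alpha(x)a_p(x)$ has multiplicity $m_\alpha$ as an eigenvalue of $\alpha U_p$ on $M_\kappa^\dagger$, then
\begin{equation}\label{eq:F}
F_\alpha=(\text{unit})\cdot\Big(\frac{T}{\iota(\alpha)}-\frac{T(x)}{\alpha(x)}\Big)^{m_\alpha}\qquad\text{in }B.
\end{equation}

Suppose $m=1$, and consider $\alpha\in1+p\mathcal{H}'$. Its eigenvalues are units. So $m_\alpha=1$ unless $\alpha(x')a_p(x')=\alpha(x)a_p(x)$ for one of the finitely many points $x'\neq x$ with the same weight and slope as $x$. For each $x'$, this is a nontrivial affine linear condition on $\alpha$.

Let $\xi$ be a tangent vector to the fiber of $\CM$ at $x$. By (\ref{eq:F}), the affine linear relation
\[
T(x)\,\xi(\iota(\alpha))=\alpha(x)\,\xi(T)
\]
holds whenever $m_\alpha=1$. Hence it holds for all $\alpha\in1+p\mathcal{H}'$. Taking $\alpha=1$ gives $\xi(T)=0$, and then $\xi$ kills $\iota(\mathcal{H}')$. As $\iota$ has dense image, $\xi=0$. So the maximal ideal of the one dimensional local ring $A$ is generated by $\varpi$. This proves (1).

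In general $m_\alpha\geq m$, so (\ref{eq:F}) shows that $F_\alpha\in\mm^m$ for every $\alpha$. By Lemma \ref{lem:fiber}, we have $\dim\mm^i/\mm^{i+1}\geq i+1$. Therefore
\[
\len A/\varpi A\geq\len B/\mm^m\geq\frac{m(m+1)}2.
\]
On the other hand, let $m'$ be the length of $A/(\nn_x+\varpi A)$. By flatness, $m'$ is the degree of the reduced eigencurve over $\W$ at $x$. The generalized eigenspace of $x$ extends to a Hecke stable direct summand of rank $m$ of the overconvergent forms over a small disc around $\kappa$, and the points near $x$ are the systems of eigenvalues in this summand. So $m'\leq m$. It follows that
\[
\len\nn_x\geq\len A/\varpi A-m'\geq\frac{m(m-1)}2,
\]
which is (2).

Finally, $\sum_ye_y\leq m'\leq m$. Thus $\sum_y(e_y-1)\leq m-1\leq m(m-1)/2$, and (3) follows from (2).
\end{proof}

\subsection{Embedded points}

\begin{theorem}\label{thm:nilradical}
The curve $\CM$ is generically reduced and has infinitely many embedded points. Moreover,
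\[
\sum_{v(a_p(x))<h}\len\nn_x\geq\frac{p-1}{48}h^2-O(h^{11/6}).
\]
\end{theorem}

\begin{proof}
By classicality and multiplicity one, $m(x)=1$ at the classical points of weight $k$ and slope less than $(k-2)/2$. These points are Zariski dense. So by Theorem \ref{thm:local}(1), the nilradical is supported on a discrete set, and every point of its support is an embedded point. The inequality follows from Theorem \ref{thm:local}(3) and Corollary \ref{cor:quadratic}. Since each $\nn_x$ has finite length, the support is infinite.
\end{proof}

\end{document}
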